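\documentclass[aps,prd,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Msun}{M_{\odot}}
\newcommand{\Mmax}{M_{\max}}
\newcommand{\Mmat}{M_{\max}^{\rm mat}}
\newcommand{\MGR}{M_{\rm GR}}

\begin{document}

\title{Maximum Mass of Quark Stars in $f(T,\mathcal{T})$ Gravity:
Monotonicity, Radial Stability, and the Critical Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The maximum mass of a quark star is sensitive to any coupling between matter and geometry. For MIT bag matter in $f(T,\T)=T+\beta\T$ gravity, a recent numerical scan found a peak of $2.021\,\Msun$ near $\beta=3.1$, but left the junction conditions and radial stability open. We treat both analytically. Stars that join the Schwarzschild exterior without a surface layer exist precisely for $\beta<2\pi$, within the causal range $\beta<4\pi$. We prove that their maximum mass has no peak: it increases strictly with $\beta$ and diverges as $(2\pi-\beta)^{-1/2}$. Every mass below the maximum belongs to a star with no growing radial mode. Closed-form bounds show that, for a bag constant of $60\,\mathrm{MeV\,fm^{-3}}$, such stars exceed $2.35\,\Msun$ for $\beta\ge4.5$ and $2.6\,\Msun$ for $\beta\ge5$. If the star is instead ended where the material pressure vanishes, with a continuous metric, we prove that every positive coupling lowers the maximum gravitational mass. The proofs rest on a comparison principle for the structure equations, which also bounds the dependence of the maximum mass on the sound speed in general relativity.
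\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The heaviest compact stars test dense matter and strong gravity together. PSR~J0740$+$6620 requires a maximum mass of at least $2\,\Msun$~\cite{Fonseca}, and PSR~J0952$-$0607 has an estimated mass of $2.35\,\Msun$~\cite{Romani}. The lighter component of GW190814, if it was a star, raises the requirement to about $2.6\,\Msun$~\cite{GW190814}. These measurements refer to the mass in the exterior gravitational field, so a model must support that mass in a stable configuration.

Self-bound quark stars are a convenient setting for this test, because the bag model~\cite{Chodos} has a linear equation of state. In general relativity (GR) their masses scale as the inverse square root of the surface density~\cite{Witten}. The dependence of the maximum mass on the sound speed has been tabulated~\cite{LP}, fitted~\cite{Blaschke} and estimated analytically~\cite{Legred}. Hao and Xu recently proved a turning-point principle for relativistic stars with nonzero surface density~\cite{HaoXu}, following the result of Had\v{z}i\'c and Lin for gaseous stars~\cite{HadzicLin}.

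A coupling to the trace $\T$ of the energy--momentum tensor can be added in either the curvature or the torsion formulation of gravity~\cite{HarkoR,HarkoT}. Fisher and Carlson showed that an additive trace term amounts to a redefinition of the matter sector~\cite{Fisher}. In $R+2\lambda\T$ gravity, Deb \textit{et al.}\ modelled strange stars whose effective pressure vanishes at the surface~\cite{Deb}. They prescribed a quadratic density profile and found, at five couplings, that the maximum mass grows as $\lambda$ decreases. Pretel \textit{et al.}\ integrated the equilibrium and pulsation equations numerically, with the surface at zero material pressure~\cite{Pretel}. Pandya \textit{et al.}\ showed that a surface of the latter kind generally needs a thin layer~\cite{Pandya}.

Quark stars in the torsional theory were first studied by Pace and Levi Said~\cite{Pace}. The most complete survey is that of Tangphati \textit{et al.}~\cite{Source}, who scanned $-10\le\beta\le12.25$ in the model $T+\beta\T$. They reported a maximum mass that peaks at $2.021\,\Msun$ near $\beta=3.10$, and a two-solar-mass window $0<\beta\lesssim5.5$. Their mass is the integral of the material density out to the zero of the material pressure. They listed the junction conditions and the radial pulsation problem as future work.

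Here we address both questions, with the same field equations and equation of state. For stars without a surface layer, our central result is that $\Mmax(\beta)$ increases strictly from zero to infinity as $\beta$ runs from $-\infty$ to $2\pi$. Every smaller mass is attained without a growing radial mode. For the surface used in Ref.~\cite{Source}, we prove that the gravitational mass stays below the GR maximum throughout $0<\beta<4\pi$. The effective-fluid description and the junction conditions are known. The new ingredient is a comparison principle that bounds the change of the maximum mass with the equation of state, with no assumed density profile and no numerical integration.

Sections~\ref{sec:field} and~\ref{sec:structure} give the field and structure equations. Section~\ref{sec:stability} treats radial stability, and Sec.~\ref{sec:method} develops the comparison method. We derive the mass laws in Sec.~\ref{sec:results} and discuss them in Sec.~\ref{sec:discussion}. We set $G=c=1$ and use the signature $(-,+,+,+)$.

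\section{Field Equations of $f(T,\mathcal{T})$ Gravity}
\label{sec:field}

\subsection{Effective source}

For $f=T+\beta\T$ the torsion terms combine into the Einstein tensor. The field equations of Ref.~\cite{Source}, which we take as the definition of the model, become
\begin{equation}
G_{\mu\nu}=8\pi\Theta_{\mu\nu}-\beta\,(\Theta_{\mu\nu}+p\,g_{\mu\nu})
-\tfrac12\beta\,\T g_{\mu\nu}.
\label{eq:field}
\end{equation}
Here $\Theta_{\mu\nu}$ describes a perfect fluid of density $\rho$ and pressure $p$, and $\T=3p-\rho$. The right-hand side is $8\pi$ times a perfect-fluid tensor with the same four-velocity. Its density and pressure are
\begin{equation}
\varepsilon=\rho-\frac b4(3\rho-5p),\qquad
P=p+\frac b4(\rho-7p),\qquad b\equiv\frac{\beta}{4\pi}.
\label{eq:eff}
\end{equation}
The Bianchi identity conserves this effective fluid, in time-dependent as well as static configurations.

\subsection{Relation to $f(R,\mathcal{T})$ gravity}

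The effective source used for $R+2\lambda\T$ gravity in Refs.~\cite{Deb,Pretel} is
\begin{equation}
\varepsilon=\rho+\frac{\lambda}{8\pi}(3\rho-p),\qquad
P=p+\frac{\lambda}{8\pi}(3p-\rho).
\label{eq:effR}
\end{equation}
To obtain it from Eq.~\eqref{eq:field}, one sets $\beta=-2\lambda$ and also reverses the sign of the term $p\,g_{\mu\nu}$. Results for one source therefore do not transfer directly to the other. We work with Eq.~\eqref{eq:eff} and treat Eq.~\eqref{eq:effR} at the end of Sec.~\ref{sec:mono}.

\section{Stellar Structure in $f(T,\mathcal{T})$ Gravity}
\label{sec:structure}

\subsection{TOV equations and equation of state}

With $ds^2=-e^{A}dt^2+(1-2m/r)^{-1}dr^2+r^2d\Omega^2$, Eq.~\eqref{eq:field} gives the Tolman--Oppenheimer--Volkoff (TOV) system
\begin{equation}
\frac{dm}{dr}=4\pi r^2\varepsilon,\qquad
\frac{dP}{dr}=-\frac{(\varepsilon+P)(m+4\pi r^3P)}{r(r-2m)}.
\label{eq:TOV}
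\end{equation}
Bag matter obeys $\rho=3p+4B$, and the kinetic pressure $p+B$ of the quarks is positive. Equation~\eqref{eq:eff} then reads
\begin{equation}
\varepsilon=(3-b)(p+B)+(1-2b)B,\qquad
P=(1-b)(p+B)-(1-2b)B.
\label{eq:bag}
\end{equation}
Sound propagates with squared speed
\begin{equation}
s=\frac{dP}{d\varepsilon}=\frac{1-b}{3-b}.
\label{eq:s}
\end{equation}
The condition $0<s\le1$ is equivalent to $\beta<4\pi$, which we assume from now on.

\subsection{Junction conditions}
\label{sec:junction}

A Schwarzschild exterior of mass $M$ can be attached at $r=R$ without a surface layer if and only if~\cite{Israel}
\begin{equation}
M=m(R),\qquad P(R)=0.
\end{equation}
We call this a \emph{free surface}. By Eq.~\eqref{eq:bag} it lies at $p+B=(1-2b)B/(1-b)$, which is positive only for $\beta<2\pi$. For $2\pi\le\beta<4\pi$ the effective pressure never vanishes, and no such star exists. For $\beta<2\pi$ we have $P=s(\varepsilon-\varepsilon_0)$, where $1/5<s<1$ and
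\begin{equation}
\varepsilon_0=\frac{2(2-b)(1-2b)}{1-b}\,B=\frac{(1+s)(5s-1)}{s(1-s)}\,B.
\label{eq:eps0}
\end{equation}
When $\beta>0$, the outer part of the star has $-B<p<0$, while $P$ stays nonnegative.

Reference~\cite{Source} ends the star at the \emph{material surface} $p=0$, where $P=bB$ and $\varepsilon=(4-3b)B$. If the metric components are continuous there, the residual pressure is held by a layer with stress but no energy~\cite{Pandya}. The exterior mass is again $m(R)$. We denote the supremum of the exterior mass by $\Mmax(\beta)$ for the free surface and by $\Mmat(\beta)$ for the material surface. At $\beta=0$ both equal the GR value $\MGR$.

\subsection{Dimensionless equations in the mass coordinate}

Let $\varepsilon_s$ be the effective surface density. We measure $m$ and $r$ in units of $\varepsilon_s^{-1/2}$ and write
\begin{equation}
u=\frac{\varepsilon}{\varepsilon_s}\ge1,\qquad
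w(u)=\frac{P}{\varepsilon_s}=\kappa+s(u-1).
\end{equation}
The free surface has $\kappa=0$, and the material surface has $\kappa=b/(4-3b)$. With $m$ as the independent variable, Eq.~\eqref{eq:TOV} becomes
\begin{equation}
-\frac{du}{dm}=F(m,r_u,u),\qquad
r_u(m)^3=\frac{3}{4\pi}\int_0^m\frac{dm'}{u(m')},\qquad u(M)=1,
\label{eq:lag}
\end{equation}
where
\begin{equation}
F(m,r,u)=\frac{(1+w/u)(\bar u+3w)}{3s\,(r-2m)},\qquad
\bar u=\frac{3m}{4\pi r^3}.
\end{equation}
Let $Y(s,\kappa)$ be the supremum of $M$ over solutions with finite central density, and put $y(s)=Y(s,0)$. These numbers are finite because $\bar u\ge1$ and $r>2m$. In physical units,
\begin{equation}
\Mmax(\beta)=\frac{y(s)}{\sqrt{\varepsilon_0}},\qquad
\Mmat(\beta)=\frac{Y\bigl(s,\,b/(4-3b)\bigr)}{\sqrt{(4-3b)B}}.
\label{eq:scaling}
\end{equation}
Raising $\beta$ lowers the surface density but also softens the fluid. Scaling alone does not decide which effect wins.

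\section{Stability Analysis}
\label{sec:stability}

\subsection{The least compressed star of a given mass}
\label{sec:minimal}

In this section and the next we assume $0\le\kappa\le s\le1$ and $s>0$. Then $w/u=s-(s-\kappa)/u$ is nondecreasing in $u$, so $F$ increases with $u$ and decreases with $r$. A denser profile also has a smaller $r_u$. Hence the map
\begin{equation}
(\Phi u)(m)=1+\int_m^M F(m',r_u,u)\,dm'
\end{equation}
preserves the pointwise order of profiles. The integral converges for bounded $u\ge1$, since $F=O(m^{-1/3})$ at the centre. This allows us to use the classical method of monotone iteration~\cite{Sattinger}.

Call a continuous function $U\ge1$ on $[0,M]$ an \emph{upper profile} if $r_U>2m$ for $m>0$ and $\Phi U\le U$. The last inequality holds whenever $-dU/dm\ge F(m,r_U,U)$ piecewise.

Given an upper profile, the iterates $1\le\Phi1\le\Phi^21\le\cdots$ stay below $U$. By monotone convergence they tend to a fixed point of $\Phi$, which is a star of mass $M$. The iterates do not depend on $U$, so this star lies below every upper profile, including every other star of mass $M$. We call it the \emph{minimal star}.

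The constant $U=2$ is an upper profile for small $M$, so $Y>0$. An upper profile remains one when restricted to a shorter interval. A minimal star therefore exists for every $0<M<Y$. In particular, free-surface stars exist for all $\beta<2\pi$.

Minimal stars have the following \emph{non-crossing property}. Let $u$ be minimal, and let $\tilde u$ be a decreasing profile with $\tilde u(0)<u(0)$ that satisfies $-d\tilde u/dm\ge F(m,r_{\tilde u},\tilde u)$ wherever $\tilde u\ge1$. Then $\tilde u<u$ on their common domain. Suppose instead that they first meet at $m_1$. Set $U=\tilde u$ on $[0,m_1]$ and $U=u$ on $[m_1,M]$. Since $1\le U\le u$, we have $r_U\ge r_u$, so $U$ is an upper profile. But $U(0)<u(0)$, which contradicts minimality.

\subsection{Radial modes}
\label{sec:modes}

Equation~\eqref{eq:field} is the Einstein--Euler system for the barotropic fluid $(\varepsilon,P)$. Radial pulsations of a free-surface star therefore obey Chandrasekhar's equation in these variables~\cite{Chandra,BTM}. For a displacement $\xi e^{i\omega t}$ and $\zeta=r^2e^{-A/2}\xi$, it has the Sturm--Liouville form
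\begin{equation}
(a_1\zeta')'+(a_2+\omega^2a_3)\zeta=0,\qquad
\zeta=O(r^3)\ \text{at } r=0,\qquad \zeta'(R)=0.
\label{eq:SL}
\end{equation}
Primes denote $d/dr$. The coefficients $a_1$ and $a_3$ are positive and are $O(r^{-2})$ at the centre. The surface condition expresses the vanishing of the Lagrangian pressure change $\Delta P=-s(\varepsilon+P)e^{A/2}\zeta'/r^2$.

Differentiating the equilibrium family with respect to the central density $u_c$ gives a regular solution of the differential equation with $\omega=0$~\cite{HaoXu}:
\begin{equation}
\xi_*=\frac{\partial m/\partial u_c|_r}{4\pi r^2(\varepsilon+P)}.
\end{equation}
Differentiating $P(R)=0$ and $M=m(R)$ shows that this solution has $\Delta P(R)=P'(R)\,(dM/du_c)/(4\pi R^2\varepsilon_0)$. Since $P'(R)<0$, the slope $\zeta_*'(R)$ is a positive multiple of $dM/du_c$.

Now let the star be minimal, and apply the non-crossing property to stars of lower central density. They have smaller total mass, and smaller density at each $m$. Thus $dM/du_c\ge0$ and $\partial u/\partial u_c|_m\ge0$. The latter derivative equals $1$ at the centre, so Eq.~\eqref{eq:lag} gives $\partial r/\partial u_c|_m<0$ for $m>0$. Equivalently, $\zeta_*>0$ on $(0,R]$.

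Let $\zeta_0>0$ be the fundamental mode, with frequency $\omega_0$. Green's identity for Eq.~\eqref{eq:SL} gives
\begin{equation}
\omega_0^2\int_0^Ra_3\,\zeta_0\zeta_*\,dr=a_1(R)\,\zeta_0(R)\,\zeta_*'(R)\ge0.
\end{equation}
Hence \emph{for every $\beta<2\pi$ and every $0<M<\Mmax(\beta)$, the minimal star of mass $M$ has no growing radial mode}. Its fundamental eigenvalue is strictly positive unless $dM/du_c=0$.

\section{Comparison Method}
\label{sec:method}

\subsection{Bounds inside a minimal star}

We use the local variables
\begin{gather}
x=1-\frac1u,\qquad t=\frac{u}{\bar u},\qquad
k=\frac wu=\kappa(1-x)+sx,\qquad N=1-\frac{2m}{r},\qquad
V=-\frac{d\ln u}{d\ln r},\\
Q=(1+k)(1+3kt),\qquad W=\frac1{1+k}+\frac{3t}{1+3kt},\qquad z=\frac{m}{r-2m}.
\end{gather}
From here on $t$ denotes this density ratio. Away from the centre $t<1$, and everywhere $0\le k\le s$. With a dot for $d/d\ln r$, the structure equations give
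\begin{equation}
z=\frac{sV}{Q},\qquad \frac1N=1+2z,\qquad
\frac{\dot z}{z}=\frac{3t-1}{N},\qquad
\frac{\dot t}{t}=3(1-t)-V,\qquad \dot k=-(s-k)V.
\label{eq:flow}
\end{equation}
Near the centre $u/u_c=1-\ell r^2+o(r^2)$ with $\ell>0$. Then $V\sim2\ell r^2$ and $1-t\sim2\ell r^2/5$, so $V/(1-t)\to5$.

Every minimal star satisfies
\begin{gather}
V\le6t,\qquad t>\tfrac13,
\label{eq:b1}\\
\frac1N\ge1+\frac{6s(1-t)}{(1+s)(1+3st)},
\label{eq:b2}\\
V\le7(1-t)\qquad\text{if } s\le\tfrac13.
\label{eq:b3}
\end{gather}
The first inequality is a relativistic counterpart of Bonnor's criterion for isothermal spheres~\cite{Bonnor}. It implies $N\ge1/13$.

To prove Eq.~\eqref{eq:b1}, take $\mu>1$ and $\tilde u(m)=\mu^{-2}u(m/\mu)$. This profile has radius $\mu\,r_u(m/\mu)$. It solves the differential equation in \eqref{eq:lag} with $w$ replaced by $s\tilde u-\mu^{-2}(s-\kappa)$, which is at least $w(\tilde u)$. The non-crossing property gives $\tilde u<u$, so $m^2u(m)$ is strictly increasing. Since $d\ln m/d\ln r=3t$, it follows that $V\le6t$. It also follows that
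\begin{equation}
t=\frac1m\int_0^m\frac{u(m)}{u(m')}\,dm'>\frac1m\int_0^m\frac{m'^2}{m^2}\,dm'=\frac13.
\end{equation}

For Eq.~\eqref{eq:b2}, put $\hat V=(1+s)(1+3st)z/s$, so that $\hat V\ge V$. The difference $\hat V-3(1-t)$ is positive near the centre. At a first zero we would have $\dot t=t(\hat V-V)\ge0$, and $\dot z>0$ because $t>1/3$. The difference would be strictly increasing there, which is impossible. Thus $\hat V\ge3(1-t)$, which is Eq.~\eqref{eq:b2}.

For Eq.~\eqref{eq:b3}, consider a first point where $V/(1-t)$ reaches $7$. There $\dot t=-4t(1-t)<0$ and $\dot k\le0$, so $\dot Q\le0$. Also $1/N\le1+2V/3=(17-14t)/3$. Therefore
\begin{equation}
\frac{d}{d\ln r}\ln\frac{V}{1-t}\le\frac{(17-14t)(3t-1)}{3}-4t
=-\frac{42t^2-53t+17}{3}<0,
\end{equation}
because the quadratic has discriminant $-47$. This is again a contradiction.

\subsection{Response of the maximum mass}

Let $(s,\kappa)$ follow a smooth path with parameter $\tau$, and put $S=d\ln s/d\tau$. Choose any continuous function $c(\tau)$. At each point of a minimal star define
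\begin{align}
\E&=-c\bar x+3N\left[S+c-W\Pi+\frac{ckx}{1+k}-\frac{c\bar x}{1+3kt}\right],
\label{eq:E}\\
\Pi&=\frac{d\kappa}{d\tau}(1-x)+(S+c)\,sx,
\end{align}
where $\bar x$ is the average of $x$ over the enclosed region with weight $r^2dr$. Since $x$ decreases outward, and the average of $1/u$ is at least $1/\bar u$,
\begin{equation}
x\le\bar x\le1-1/\bar u=1-t+tx.
\label{eq:xbar}
\end{equation}
The comparison principle is the following. \emph{If $\alpha(\tau)$ is continuous and $\E\ge2\alpha(\tau)$ throughout every minimal star on the path, then}
\begin{equation}
\ln Y(\tau_2)-\ln Y(\tau_1)\ge\int_{\tau_1}^{\tau_2}\alpha\,d\tau
\qquad(\tau_1<\tau_2).
\label{eq:comparison}
\end{equation}

To prove it, fix $\eta>0$ and put $a=\alpha(\tau)-\eta$. From a minimal star $u$ of mass $M$ at $\tau$, build a trial profile of mass $e^{a\delta}M$ at $\tau+\delta$:
\begin{equation}
U(e^{a\delta}m)=1+(1+c\delta)\,[u(m)-1].
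\end{equation}
At corresponding points $U/u=1+c\delta x$. To first order, $w$ changes by $u\Pi\delta$, $\ln\bar u$ by $c\bar x\delta$, and $\ln r$ by $(a-c\bar x)\delta/3$. The logarithms of the four factors in Eq.~\eqref{eq:lag} thus change by $\delta$ times
\begin{equation}
\begin{aligned}
-s\,\frac{du}{dm}&:\ \ S+c-a, &\qquad
1+\frac wu&:\ \ \frac{\Pi-ckx}{1+k},\\
\bar u+3w&:\ \ \frac{c\bar x+3t\Pi}{1+3kt}, &
r-2m&:\ \ a-\frac{2a+c\bar x}{3N}.
\end{aligned}
\end{equation}
Combining them gives
\begin{equation}
\ln\frac{-dU/dm}{F(m,r_U,U)}=\frac{\E-2a}{3N}\,\delta+O(\delta^2).
\end{equation}
The remainder is uniform over all minimal stars and all $\tau\in[\tau_1,\tau_2]$, because $x$, $t$ and $k$ lie in $[0,1]$ and $N\ge1/13$.

Since $\E-2a\ge2\eta$, the function $U$ is an upper profile for all $\delta$ below a fixed positive threshold. A star of mass $e^{a\delta}M$ therefore exists at $\tau+\delta$. Taking the supremum over $M$ gives $Y(\tau+\delta)\ge e^{a\delta}Y(\tau)$. We apply this along a partition of $[\tau_1,\tau_2]$, refine the partition, and let $\eta\to0$. The result is Eq.~\eqref{eq:comparison}.

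\section{Results}
\label{sec:results}

\subsection{Dependence of the maximum mass on the sound speed}

We first take $\kappa=0$, so that $k=sx$. We show that $\gamma=d\ln y/d\ln s$ satisfies
\begin{equation}
\frac27\le\gamma\le1\quad\left(\frac15\le s\le\frac13\right),\qquad
-\frac38\le\gamma\le\frac{11}{12}\quad\left(\frac13\le s\le1\right).
\label{eq:gamma}
\end{equation}
Equation~\eqref{eq:comparison} yields these as bounds on difference quotients, so they also prove that $y$ is Lipschitz continuous on $[1/5,1]$.

For the lower bounds take $S=1$ and $c=0$. Then
\begin{equation}
\E=3N(1-kW)=3N\left[\frac1{1+3kt}-\frac{k}{1+k}\right]
=\frac{3(1-3k^2t)}{Q+2sV}.
\label{eq:Ezero}
\end{equation}
The square bracket is at least $\frac14-\frac12$, so $\gamma\ge-3/8$ for all $0<s\le1$. For $s\le1/3$, Eqs.~\eqref{eq:b1} and~\eqref{eq:b3} give
\begin{equation}
\E\ge\frac{3(3-t)}{\min(4+16t,\,18-10t)}\ge\frac{24}{41}>\frac47,
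\end{equation}
where the middle expression is smallest at $t=7/13$. Hence $\gamma\ge2/7$.

For the upper bounds take $S=-1$ and $c=2/5$. Equations~\eqref{eq:E} and~\eqref{eq:xbar} give
\begin{equation}
-\E\le\frac25(1-t+tx)+\frac35NH,\qquad
H=\frac{5-2t+2tx}{1+3stx}-\frac{(3+2x)\,sx}{1+sx}.
\label{eq:H}
\end{equation}
At fixed $t$ and $x$, the function $H$ decreases with $s$. In Eq.~\eqref{eq:b2}, the factor $(1+s)(1+3st)/s$ is convex in $s$. It equals $6+18t/5$, $4+4t$ and $2+6t$ at $s=1/5$, $1/3$ and $1$. On each of $[1/3,1]$ and $[1/5,1]$ we may therefore bound $H$ and $N$ by using the left endpoint.

On $[1/3,1]$ this gives
\begin{equation}
N\le\frac{2(1+t)}{5-t},\qquad H\le5-2t-x.
\end{equation}
Both right-hand sides are positive, so they may be inserted in Eq.~\eqref{eq:H}. The resulting bound decreases with $x$, because $2(1+t)/(5-t)\ge t$. Its value at $x=0$ is
\begin{equation}
\frac{11}{6}-\frac{60t^2-91t+35}{30(5-t)}.
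\end{equation}
The quadratic has discriminant $-119$. Thus $-\E\le11/6$ and $\gamma\le11/12$.

On $[1/5,1]$ we obtain
\begin{equation}
N\le\frac{5+3t}{2(5-t)},\qquad
H\le5-2t+\frac{tx(6t-5)}{5+3tx}-\frac{(3+2x)x}{5+x}\le5-2t-\frac{2x}{5}.
\end{equation}
The resulting bound on $-\E$ is affine in $x$. At $x=0$ and $x=1$ it equals, respectively,
\begin{equation}
2-\frac{14t^2-11t+5}{10(5-t)}\qquad\text{and}\qquad
2-\frac{90t^2-137t+55}{50(5-t)}.
\end{equation}
The discriminants are $-159$ and $-1031$. Thus $-\E\le2$ and $\gamma\le1$, which completes the proof of Eq.~\eqref{eq:gamma}.

Published integrations provide an independent check. Lattimer and Prakash give $y=0.05169$, $0.0644$, $0.0732$ and $0.08513$ at $s=1/3$, $1/2$, $2/3$ and $1$~\cite{LP}. The mean slopes between these points are $0.54$, $0.45$ and $0.37$, all within the bounds.

\subsection{Monotonic dependence of $\Mmax$ on $\beta$}
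\label{sec:mono}

From Eq.~\eqref{eq:eps0},
\begin{equation}
\frac{d\ln\varepsilon_0}{d\ln s}=\frac1{5s-1}+\frac{2s}{1-s^2}
\ge\frac1{5s-1}+\frac9{16}(5s-1)+\frac38.
\end{equation}
Here we replaced the convex function $2s/(1-s^2)$ by its tangent at $s=1/3$. The last expression is at least $15/8$ for all $s>1/5$, and at least $9/4$ for $1/5<s\le1/3$. Equations~\eqref{eq:scaling} and~\eqref{eq:gamma} then give
\begin{equation}
\frac{d\ln\Mmax}{d\ln s}\le
\begin{cases}
1-\frac98<0,& \frac15<s\le\frac13,\\[3pt]
\frac{11}{12}-\frac{15}{16}<0,& \frac13\le s<1.
\end{cases}
\end{equation}
The sound speed decreases with $\beta$, and $y$ is continuous and positive on $[1/5,1]$. We conclude that \emph{$\Mmax(\beta)$ is continuous and strictly increasing on $-\infty<\beta<2\pi$, and takes every positive value exactly once}. Its limiting forms follow from Eq.~\eqref{eq:eps0}:
\begin{equation}
\Mmax\sim y(1)\sqrt{\frac{\pi}{B|\beta|}}\quad(\beta\to-\infty),\qquad
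\Mmax\sim y(\tfrac15)\sqrt{\frac{\pi}{3B(2\pi-\beta)}}\quad(\beta\to2\pi^-).
\end{equation}
For $0\le\beta<2\pi$, integrating Eq.~\eqref{eq:gamma} gives the explicit bounds
\begin{equation}
3s\,\sqrt{\frac{4B}{\varepsilon_0}}\;\le\;\frac{\Mmax(\beta)}{\MGR}\;\le\;
(3s)^{2/7}\sqrt{\frac{4B}{\varepsilon_0}},
\label{eq:main}
\end{equation}
where
\begin{equation}
s=\frac{4\pi-\beta}{12\pi-\beta},\qquad
\frac{\varepsilon_0}{4B}=\frac{(8\pi-\beta)(2\pi-\beta)}{4\pi(4\pi-\beta)}.
\end{equation}

These statements hold for every $B>0$ and use no numerical input. To express them in solar masses, we take $B=60\,\mathrm{MeV\,fm^{-3}}$ and the published value $\MGR=1.964\,\Msun$~\cite{LP,Source}. Table~\ref{tab:free} lists the outcome.

The upper bound in Eq.~\eqref{eq:main} is below $2\,\Msun$ at $\beta=0.38$, and the lower bound exceeds $2\,\Msun$ at $\beta=1.6$. The condition $\Mmax>2\,\Msun$ therefore holds on exactly one interval,
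\begin{equation}
\beta_*<\beta<2\pi,\qquad\text{with}\quad 0.38<\beta_*<1.6.
\label{eq:window}
\end{equation}
By Sec.~\ref{sec:modes}, stars of $2.35\,\Msun$ with no growing radial mode exist throughout $4.5\le\beta<2\pi$. The same holds for $2.6\,\Msun$ throughout $5\le\beta<2\pi$.

\begin{table}[htbp]
\caption{Maximum mass of free-surface stars for $B=60\,\mathrm{MeV\,fm^{-3}}$. The rows with $\beta\le0$ follow from Eq.~\eqref{eq:scaling} and the values of $y$ in Ref.~\cite{LP}. The intervals are the bounds~\eqref{eq:main}, rounded outward.}
\label{tab:free}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$\beta$ & $s$ & $\varepsilon_0/4B$ & $\Mmax\,(\Msun)$\\
\hline
$-12\pi$ & $2/3$ & $35/8$ & $1.33$\\
$-4\pi$ & $1/2$ & $9/4$ & $1.63$\\
$0$ & $1/3$ & $1$ & $1.964$\\
$1.6$ & $0.3038$ & $0.7997$ & $[2.00,\,2.14]$\\
$3$ & $0.2757$ & $0.6045$ & $[2.08,\,2.40]$\\
$4.5$ & $0.2430$ & $0.3630$ & $[2.37,\,2.98]$\\
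$5$ & $0.2314$ & $0.2717$ & $[2.61,\,3.40]$\\
$6$ & $0.2071$ & $0.0657$ & $[4.76,\,6.70]$\\
\hline\hline
\end{tabular}
\end{table}

The curvature-based source~\eqref{eq:effR} is covered by the same estimates. For $\lambda>-2\pi$ it gives $s=\pi/(3\pi+\lambda)$ and $\varepsilon_0=B(1-s^2)/(2s^2)$. Hence
\begin{equation}
\frac{d\ln\Mmax}{d\ln s}\ge-\frac38+\frac1{1-s^2}>0.
\end{equation}
In that theory $\Mmax$ decreases strictly with $\lambda$ and diverges as $\lambda\to-2\pi^+$. The trend that Ref.~\cite{Deb} found with a prescribed density thus holds for the solutions of the full TOV system, over the whole range $\lambda>-2\pi$.

\subsection{Stars ending at the material surface}
\label{sec:material}

We now show that
\begin{equation}
\Mmat(\beta)<\MGR\qquad\text{for all } 0<\beta<4\pi,
\label{eq:nogo}
\end{equation}
and that $\Mmat$ is strictly decreasing on $[0,2\pi]$. Take $\tau=-b$, so that
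\begin{equation}
S=\frac{2}{(1-b)(3-b)},\qquad
g\equiv\frac{d\ln\varepsilon_s}{d\tau}=\frac{3}{4-3b}.
\end{equation}
By Eq.~\eqref{eq:comparison}, the mass $Y/\sqrt{\varepsilon_s}$ increases strictly with $\tau$ if $\E/g$ is bounded below by a constant larger than $1$.

First let $0\le b\le1/2$. Then $0\le\kappa\le s\le1/3$, and
\begin{equation}
S\ge\frac{8g}{9},\qquad K\equiv-\frac{d\kappa}{d\tau}=\frac{4}{(4-3b)^2}\ge\frac g3.
\end{equation}
Choose $c=-3S/4$. Using $\bar x\ge x$ in Eq.~\eqref{eq:E}, we find
\begin{equation}
\E\ge(1-x)\,3N\left(\frac S4+KW\right)
+x\,\frac{3S}{4}\Bigl\{1+N\bigl[4-(3k+s)W\bigr]\Bigr\}.
\end{equation}
The product $(3k+\frac13)W$ increases with $k$, so $4-(3k+s)W\ge(3-t)/(1+t)$. Therefore
\begin{equation}
\frac{\E}{g}\ge(1-x)\,N\left(\frac23+W\right)
+x\,\frac23\left(1+N\,\frac{3-t}{1+t}\right).
\label{eq:convex}
\end{equation}
We check that the coefficients of $1-x$ and $x$ both exceed $1$. Equations~\eqref{eq:b1} and~\eqref{eq:b3} give
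\begin{equation}
\frac1N\le1+\frac{4t}{Q},\qquad \frac1N\le\frac{17-14t}{3}.
\label{eq:Nlow}
\end{equation}

The first coefficient exceeds $1$ if $1/N<\frac23+W$. For $t\ge2/3$ we have $\frac23+W\ge\frac23+\frac34+\frac65>\frac{23}{9}\ge1/N$. For $1/3\le t<2/3$,
\begin{equation}
\frac23+W-\frac1N\ge\frac{2-3t+k(15t-1-3kt)}{3Q}>0.
\end{equation}

The second coefficient exceeds $1$ if $1/N<2(3-t)/(1+t)$. For $t\le7/13$ the left side is at most $41/13$ and the right side is at least $16/5$. For $t\ge7/13$ the inequality follows from
\begin{equation}
6(3-t)-(17-14t)(1+t)=(2t-1)(7t-1)>0.
\end{equation}

Both inequalities are strict on the compact set defined by $1/3\le t\le1$, $0\le k\le1/3$, $0<N\le1$ and Eq.~\eqref{eq:Nlow}. The margin in Eq.~\eqref{eq:convex} is therefore uniform, and $\Mmat$ decreases strictly on $[0,2\pi]$.

Next let $1/2\le b<1$, where $\kappa\ge s$ and $s\le1/5$. Since $F$ increases with $\kappa$, each star is an upper profile for the parameters $(s,s)$. Thus $Y(s,\kappa)\le Y(s,s)$, with equality at $b=1/2$. On the path $\kappa=s$ we have $k=s$, $Q\le48/25$ and $V\le42/13$. With $c=0$, Eq.~\eqref{eq:E} gives
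\begin{equation}
\E=\frac{3S(1-3s^2t)}{Q+2sV}\ge\frac{3S\,(22/25)}{48/25+84/65}>\frac45S\ge\frac{16}{15}\,g.
\end{equation}
The last step is equivalent to $(2b-1)(2-b)\ge0$. So $Y(s,s)/\sqrt{\varepsilon_s}$ decreases with $b$, and $\Mmat(\beta)\le\Mmat(2\pi)<\MGR$. This proves Eq.~\eqref{eq:nogo}.

Equation~\eqref{eq:nogo} is consistent with the integrations of Ref.~\cite{Source}, which report the quantity $M_\rho=\int_0^R4\pi r^2\rho\,dr$. For bag matter $\varepsilon=(1-b/3)\rho-5bB/3$, so the exterior mass is
\begin{equation}
M=\left(1-\frac{\beta}{12\pi}\right)M_\rho-\frac59\,\beta BR^3.
\label{eq:convert}
\end{equation}
Table~\ref{tab:material} applies this relation to their configurations. The star with $M_\rho=2.02\,\Msun$ has an exterior mass of $1.75\,\Msun$. To give it the exterior mass $M_\rho$, one would need a surface layer contributing $0.27\,\Msun$, and the model contains no such matter.

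\begin{table}[htbp]
\caption{Exterior masses from Eq.~\eqref{eq:convert}. The values of $M_\rho$ and $R$ are those of the configurations that maximise $M_\rho$ in Ref.~\cite{Source}.}
\label{tab:material}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$\beta$ & $M_\rho\,(\Msun)$ & $R\,(\mathrm{km})$ & $M\,(\Msun)$\\
\hline
$-10$ & 1.5494 & 10.0655 & 2.27\\
$-5$ & 1.7648 & 10.4433 & 2.17\\
$0$ & 1.9641 & 10.7121 & 1.96\\
$3$ & 2.0206 & 10.7115 & 1.75\\
$5$ & 1.9853 & 10.5545 & 1.55\\
$10$ & 1.1615 & 8.4581 & 0.67\\
\hline\hline
\end{tabular}
\end{table}

\section{Discussion and Conclusions}
\label{sec:discussion}

We have determined how the maximum mass of conformal bag stars depends on the coupling in $T+\beta\T$ gravity. Without a surface layer, the family ends at $\beta=2\pi$, before the singularity of the hydrostatic equation at $4\pi$. The fall of the effective surface density always outweighs the softening of the fluid, and the maximum mass rises without bound. Masses of $2.35\,\Msun$ and $2.6\,\Msun$ are then reached with the unmodified bag equation of state, a subluminal sound speed and no growing radial mode. With the material surface and a continuous metric, a positive coupling can only lower the maximum mass. The peak near $\beta=3.1$ is a property of $M_\rho$, and the exterior mass has no such peak under either matching.

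Several limitations remain. The stability result is linear and radial, and it covers only the free surface, since the response of a layer needs further input~\cite{Pandya}. For $\beta>0$ that surface requires the bag equation of state down to negative material pressure, although the kinetic pressure of the quarks stays positive. If one insists on $p\ge0$, Eq.~\eqref{eq:nogo} is the relevant result. The bounds~\eqref{eq:main} are not sharp, and an integration of the single function $y(s)$ would locate $\beta_*$ more precisely.

The window~\eqref{eq:window} expresses the mass constraint alone. The heavy stars owe their mass to a small $\varepsilon_0$ and are correspondingly large: Eq.~\eqref{eq:b1} gives $R^3>M/(4\pi\varepsilon_0)$. Radius and tidal measurements will therefore exclude couplings close to $2\pi$ at fixed $B$. We have not derived that limit, nor imposed bounds on the coupling from ordinary matter. Moreover, each free-surface star has the same metric and perturbations as a GR star with $P=s(\varepsilon-\varepsilon_0)$. In line with Ref.~\cite{Fisher}, its gravitational observables constrain $\beta$ only if the quark-matter equation of state is known independently.

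In summary, the maximum mass of free-surface quark stars in this theory increases strictly on $\beta<2\pi$, obeys the bounds~\eqref{eq:main} at positive coupling, and diverges at $2\pi$. The comparison principle~\eqref{eq:comparison} and the estimates~\eqref{eq:gamma} concern the TOV equations themselves, so they also apply to constant-sound-speed stars in general relativity.

\begin{thebibliography}{99}

\bibitem{Fonseca} E.~Fonseca \textit{et al.}, Astrophys. J. Lett. \textbf{915}, L12 (2021).

\bibitem{Romani} R.~W.~Romani \textit{et al.}, Astrophys. J. Lett. \textbf{934}, L17 (2022).

\bibitem{GW190814} R.~Abbott \textit{et al.}, Astrophys. J. Lett. \textbf{896}, L44 (2020).

\bibitem{Chodos} A.~Chodos, R.~L.~Jaffe, K.~Johnson, C.~B.~Thorn, and V.~F.~Weisskopf, Phys. Rev. D \textbf{9}, 3471 (1974).

\bibitem{Witten} E.~Witten, Phys. Rev. D \textbf{30}, 272 (1984).

\bibitem{LP} J.~M.~Lattimer and M.~Prakash, \textit{What a two solar mass neutron star really means}, arXiv:1012.3208, Table~2.

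\bibitem{Blaschke} D.~Blaschke and A.~Wojcik, \textit{Revisiting the Rhoades--Ruffini bound}, arXiv:2604.03204.

\bibitem{Legred} I.~Legred and N.~Yunes, \textit{Why stellar sequences turn over: fixed points, instability, and equation-of-state universality}, arXiv:2603.26973.

\bibitem{HaoXu} Z.~Hao and J.~Xu, \textit{Linear stability and a turning point principle for barotropic liquid stars with a free boundary in general relativity}, arXiv:2610.32138.

\bibitem{HadzicLin} M.~Had\v{z}i\'c and Z.~Lin, \textit{Turning point principle for relativistic stars}, arXiv:2006.09749.

\bibitem{HarkoR} T.~Harko, F.~S.~N.~Lobo, S.~Nojiri, and S.~D.~Odintsov, Phys. Rev. D \textbf{84}, 024020 (2011).

\bibitem{HarkoT} T.~Harko, F.~S.~N.~Lobo, G.~Otalora, and E.~N.~Saridakis, J. Cosmol. Astropart. Phys. \textbf{12} (2014) 021.

\bibitem{Fisher} S.~B.~Fisher and E.~D.~Carlson, \textit{Reexamining $f(R,T)$ gravity}, arXiv:1908.05306.

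\bibitem{Deb} D.~Deb, F.~Rahaman, S.~Ray, and B.~K.~Guha, \textit{Strange stars in $f(R,\mathcal{T})$ gravity}, arXiv:1711.10721.

\bibitem{Pretel} J.~M.~Z.~Pretel, S.~E.~Jor\'as, R.~R.~R.~Reis, and J.~D.~V.~Arba\~nil, \textit{Radial oscillations and stability of compact stars in $f(R,T)=R+2\beta T$ gravity}, arXiv:2012.03342.

\bibitem{Pandya} D.~M.~Pandya, H.~R.~Acharya, B.~B.~Parekh, and V.~O.~Thomas, \textit{Boundary compatibility, coupling--compactness locking, and tidal nonuniqueness in metric-first anisotropic stars of linear $f(R,T)$ gravity}, arXiv:2611.35076.

\bibitem{Pace} M.~Pace and J.~Levi Said, Eur. Phys. J. C \textbf{77}, 62 (2017).

\bibitem{Source} T.~Tangphati, A.~Banerjee, \.{I}.~Sakall{\i}, S.~Ghosh, and A.~Smerat, \textit{Quark stars in $f(T,\mathcal{T})$ gravity: structure, stability, and observational constraints}, arXiv:2607.27365.

\bibitem{Israel} W.~Israel, Nuovo Cimento B \textbf{44}, 1 (1966).

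\bibitem{Sattinger} D.~H.~Sattinger, Indiana Univ. Math. J. \textbf{21}, 979 (1972).

\bibitem{Chandra} S.~Chandrasekhar, Astrophys. J. \textbf{140}, 417 (1964).

\bibitem{BTM} J.~M.~Bardeen, K.~S.~Thorne, and D.~W.~Meltzer, Astrophys. J. \textbf{145}, 505 (1966).

\bibitem{Bonnor} W.~B.~Bonnor, Mon. Not. R. Astron. Soc. \textbf{116}, 351 (1956).

\end{thebibliography}

\end{document}
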